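\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\begin{document}
\title[A fourth order dispersive flow in arbitrary dimension]
{Local existence and nonexistence for a fourth order dispersive flow
into K\"ahler manifolds in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study a six-parameter family of fourth order dispersive equations for maps from a closed $m$-dimensional Riemannian manifold into a compact K\"ahler manifold. For $m=1$ it is the curve flow that Onodera solved on locally hermitian symmetric spaces. We find the condition on the coefficients and the target that governs solvability in every dimension. If it holds, the initial value problem is locally well-posed in $H^s$, $s>\max\{4,m/2+3\}$, on every closed manifold. If it fails and the domain is a flat torus, generic data in an open subset of $H^s$ admit no solution in $H^s$ on any time interval. The proofs use a gauge transformation for the linearized equation and quasimodes that holonomy traps near a closed geodesic.
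\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a closed Riemannian manifold of dimension $m\geqslant1$, and let $(N,J,h)$ be a compact K\"ahler manifold with curvature tensor $R$. This paper deals with the initial value problem
\begin{align}
u_t&=aJ\Delta\tau+\lambda J\tau+b_1R(\tau,u_j)Ju_j+b_2R(u_{ij},u_i)Ju_j\nonumber\\
&\quad+c_1R(Ju_j,u_j)\tau+c_2R(Ju_i,u_j)u_{ij},\label{pde}\\
u(0)&=u_0\label{data}
\end{align}
for $u(t,\cdot):M\to N$. Indices refer to a local orthonormal frame of $M$ and are summed when repeated. The components of $du$ and $\nabla du$ are $u_i$ and $u_{ij}$, the tension field is $\tau=u_{ii}$, and $\Delta=\nabla_i\nabla_i$ acts on sections of $u^{-1}TN$. The six coefficients are real, and $a\ne0$.

On $M=\TT=\RR/2\pi\mathbb Z$, equation \eqref{pde} is the curve flow
\begin{equation}\label{curve}
u_t=aJ\nabla_x^3u_x+\lambda J\nabla_xu_x+bR(\nabla_xu_x,u_x)Ju_x+cR(Ju_x,u_x)\nabla_xu_x
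\end{equation}
with $b=b_1+b_2$ and $c=c_1+c_2$. It generalizes models for spin chains \cite{LPD} and vortex filaments \cite{FM}. The four cubic terms of \eqref{pde} are those in Onodera's formula \cite[Section~2.1]{O1} for the generalized bi-Schr\"odinger flow of Ding and Wang \cite{DW}, from $\TT^m$ into a locally hermitian symmetric space. That flow is the Hamiltonian case
\begin{equation}\label{bi}
(a,\lambda,b_1,b_2,c_1,c_2)=(\beta,-\alpha,\beta,8\gamma,-4\gamma,-8\gamma).
\end{equation}
Here the coefficients are independent, as $b$ and $c$ are in \eqref{curve}.

The lower order terms of \eqref{pde} cause a loss of derivatives, and on a compact domain there is no smoothing effect like the one used on $\RR$ in \cite{CO}. The known results on compact domains concern $m=1$. Assuming $\nabla R=0$, Onodera \cite{O1} constructed a local solution of \eqref{curve} for all coefficients and all data in $H^{k+1}$, where $k\geqslant4$ is an integer. He proved uniqueness for $k\geqslant5$ in \cite{O2}, and remarked there that the hypothesis $\nabla R=0$ is unlikely to be relaxed. Related semilinear systems on $\TT$ are treated in \cite{O3,O4}. For linear fourth order equations and systems on $\TT$, necessary and sufficient conditions are due to Mizuhara \cite{Mi} and Chihara \cite{Ch}.

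Our purpose is to decide, for every dimension, target and choice of coefficients, whether the problem is locally solvable. Put
\[
\mu=a-b_1-b_2+2c_1-2c_2,\qquad s_m=\max\{4,\,m/2+3\}.
\]
The relevant condition is
\begin{equation}\tag{S}
R=0,\qquad\text{or}\qquad\nabla R=0\ \text{and}\ \mu=0,\qquad\text{or}\qquad\mu=b_2=c_2=0.
\end{equation}
When $m=1$ only $b$ and $c$ matter. We then always take $b_2=0$ and $c_2=(a-b+2c)/4$, so that $\mu=0$. Thus for $m=1$, (S) means that $\nabla R=0$ or $b=a+2c$.

\begin{theorem}\label{thm:E}
Assume \textup{(S)}, and let $s\geqslant r>s_m$ be real numbers. For every $\rho>0$ there is $T>0$, independent of $s$, with the following property. If $u_0\in H^s(M;N)$ and $\|u_0\|_{H^r}\leqslant\rho$, then \eqref{pde}--\eqref{data} has a solution $u\in C([-T,T];H^s(M;N))$. It is unique in $L^\infty(-T,T;H^r)$, and $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$.
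\end{theorem}

A \emph{flat tube} is an open subset of $M$ isometric to the product of a circle and a ball in $\RR^{m-1}$. Every flat torus contains one.

\begin{theorem}\label{thm:N}
Assume that \textup{(S)} fails and that $M$ contains a flat tube. Let $s>s_m$. There are a nonempty open set $\mathcal U\subset H^s(M;N)$ and a dense $G_\delta$ subset of $\mathcal U$ such that, for $u_0$ in this subset, \eqref{pde}--\eqref{data} has no solution in $L^\infty(0,T;H^s)$ for any $T>0$.
\end{theorem}

\underline{Notation.} We embed $N$ isometrically in $\RR^d$. Sobolev norms of maps and sections are those of $\RR^d$-valued functions, and $\p$ is the derivative of such functions. The $L^2$ norm and real inner product are $\|\cdot\|$ and $\ip\cdot\cdot$. Solutions are Lipschitz in $t$ with values in $L^2$ and satisfy \eqref{pde} almost everywhere. An endomorphism is \emph{linear} or \emph{antilinear} if it commutes or anticommutes with $J$, and \emph{hermitian} if it is linear and symmetric.
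\smallskip

By the two theorems, (S) is necessary and sufficient for local solvability on every flat torus. For $m=1$, Theorem~\ref{thm:E} contains the theorems of \cite{O1,O2}, and the hypothesis $\nabla R=0$ can be dropped exactly when $b=a+2c$. For $m\geqslant2$ there is a new obstruction $\mu$, present even on symmetric spaces. For instance, $u_t=J\Delta\tau$ is solvable for maps $\TT\to\mathbb S^2$ but not for maps $\TT^2\to\mathbb S^2$. On the other hand, every equation \eqref{curve}, Hamiltonian or not, has a one-parameter family of extensions with $\mu=0$. The coefficients \eqref{bi} also satisfy $\mu=0$. We do not claim that $s_m$ is optimal, and we do not know whether (S) is necessary on domains without a flat tube.

Both proofs start from the linearized equation. Its second order antilinear part, and a first order part whose coefficient is a gradient, are removed by a gauge transformation of order $-2$. This adapts the idea of \cite{Ch,O1}, with the resolvent of $\Delta$ in place of $\nabla_x^{-2}$. One first order term $JW^j\nabla_j$ remains, and it vanishes under (S). We apply the resulting estimate to time derivatives of $u$ and to differences of solutions. Differences are formed by parallel transport, as in McGahagan \cite{Mc}, and rough data are reached by the Bona--Smith method \cite{BS} in the form explained in \cite{IT}.

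If (S) fails, the remaining term amplifies a wave of frequency $n$ at a rate proportional to $n$. For $m\geqslant2$ the wave has to stay near one closed geodesic, and we use the holonomy of $u^{-1}TN$ as a confining potential. Quasimodes confined by a magnetic field were used for observability of second order operators on $\TT^2$ by Le Balc'h, Niu and Sun \cite{LNS}. Nonexistence caused by a first order term with nonzero mean is known for semilinear Schr\"odinger equations on $\TT$; see Kondo and Okamoto \cite{KO}.

Section~\ref{sec:L} computes the linearized operator. Theorem~\ref{thm:E} is proved in Section~\ref{sec:E}, and Theorem~\ref{thm:N} in Section~\ref{sec:N}.

\section{The Equation and Its Linearization}\label{sec:L}
\subsection{Reformulation of the equation}
Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The endomorphism $R(X,Y)$ is linear and skew-symmetric, and $R(JX,Y)=-R(X,JY)=R(JY,X)$. Define
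\[
H(X,Y)=\tfrac12JR(X,JY),\quad D(X,Y)=\tfrac12R(X,Y)+H(X,Y),\quad Q(X,Y)V=D(X,V)Y.
\]
Then $H(X,Y)=H(Y,X)$ is hermitian and $D(X,Y)^*=D(Y,X)$. The first Bianchi identity gives $D(X,Y)Z=D(Z,Y)X$. Hence $Q(X,Y)=Q(Y,X)$ is antilinear and symmetric. The same holds with $\nabla_ZR$ in place of $R$.

Since $R(X,Y)=D(X,Y)-D(Y,X)$ and $R(JX,Y)=2JH(X,Y)$, equation \eqref{pde} reads $u_t=JF(u)$, where
\begin{align*}
F(u)&=a\{\Delta\tau+R(\tau,u_j)u_j\}+\lambda\tau+\kappa_1D(\tau,u_j)u_j+\kappa_2D(u_{ij},u_i)u_j\\
&\quad+\kappa_3D(u_j,\tau)u_j+\kappa_4D(u_i,u_{ij})u_j,\\
\kappa_1&=b_1-a+2c_1,\quad\kappa_2=b_2+2c_2,\quad\kappa_3=a-b_1,\quad\kappa_4=-b_2 .
\end{align*}
Note that $\mu=\kappa_1-\kappa_2+2\kappa_3$, and that $b_2=c_2=0$ if and only if $\kappa_2=\kappa_4=0$. Replacing $J$ by $-J$ does not change $F$ and reverses time. After rescaling time we may therefore assume $a=1$ and consider only $t\geqslant0$.

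\subsection{The linearized operator}
A \emph{monomial} is a contraction $f(x,u)*\p^{\beta_1}u*\dots*\p^{\beta_p}u$ with $f$ smooth and all $\beta_l\geqslant1$. Its \emph{degree} is $p$, its \emph{weight} is $\sum\beta_l$, and its \emph{order} is $\max\beta_l$. For a variation $U(\theta)$ of $u$ with velocity $V$, let $LV=L_uV=\nabla_\theta F(U)|_{\theta=0}$. Put $P=H(u_i,u_i)$, $\nu=\kappa_4-\kappa_1$, and
\begin{equation}\label{W}
W^j=\mu H(\tau,u_j)-\kappa_4(\nabla_{u_j}H)(u_i,u_i)-\kappa_2(\nabla_{u_i}H)(u_i,u_j).
\end{equation}
Under (S) we have $W=0$.

\begin{lemma}\label{lem:L}
We have $LV=\Delta^2V+\nabla_i(B^{ij}\nabla_jV)+C^j\nabla_jV+C^0V$, where:
\begin{enumerate}
\item[(i)] $B^{ij}=B^{ji}$ and the antilinear part of $C^j$ are symmetric;
\item[(ii)] the symmetric part of the linear part of $C^j$ is $\nu\nabla_jP+W^j$;
\item[(iii)] $B^{ij}-\lambda\delta_{ij}$, $C^j$, $C^0$ are sums of monomials of degree at least $2$, of weight at most $2,3,4$ and of order at most $1,2,3$, respectively.
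\end{enumerate}
\end{lemma}
\begin{proof}
We use $\nabla_\theta u_i=\nabla_iV$ and $[\nabla_\theta,\nabla_i]=R(V,u_i)$, and omit the terms of order zero in $V$, which visibly satisfy (iii). With $\mathcal KV=R(V,u_j)u_j$, the variation of $\Delta\tau+R(\tau,u_j)u_j$ is
\[
\Delta^2V+\Delta(\mathcal KV)+\mathcal K\Delta V+R(\nabla_jV,u_j)\tau+R(\tau,\nabla_jV)u_j+R(\tau,u_j)\nabla_jV.
\]
By the Bianchi identity this is $\Delta^2V+2\nabla_j(\mathcal K\nabla_jV)+2R(\tau,u_j)\nabla_jV$ up to order zero. Here $\mathcal K$ is symmetric, and $R(\tau,u_j)$ is linear and skew. The variations of the four cubic terms of $F$ are
\begin{align*}
&P\Delta V+\{D(\tau,u_j)+Q(\tau,u_j)\}\nabla_jV,\\
&H(u_i,u_j)\nabla_i\nabla_jV+\{D(u_{ij},u_i)+Q(u_{ij},u_i)\}\nabla_jV,\\
&Q(u_i,u_i)\Delta V+2D(u_j,\tau)\nabla_jV,\\
&Q(u_i,u_j)\nabla_i\nabla_jV+2D(u_i,u_{ij})\nabla_jV .
\end{align*}
Writing the second order terms in divergence form gives (i) and (iii). The part in (ii) equals
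\[
(\kappa_1+2\kappa_3)H(\tau,u_j)+(\kappa_2+2\kappa_4)H(u_i,u_{ij})-\kappa_1\nabla_jP-\kappa_2\nabla_i\{H(u_i,u_j)\}.
\]
Expand the last term and use $2H(u_i,u_{ij})=\nabla_jP-(\nabla_{u_j}H)(u_i,u_i)$ to obtain (ii).
\end{proof}

\section{Local Existence}\label{sec:E}
Fix $\sigma>s_m$, so that $H^\sigma\subset C^3$. The Sobolev and Gagliardo--Nirenberg inequalities (see \cite[Chapter~13]{Ta}) give
\begin{align}
\|f_1f_2\|&\leqslant C\|f_1\|_{H^{\sigma-4}}\|f_2\|_{H^1},\label{P1}\\
\bigl\||\p^iV||\p^jV|\bigr\|&\leqslant C\|V\|\,\|V\|_{C^3}\qquad(i+j\leqslant3).\label{P2}
\end{align}
Applied to $\p^3u$, they also show that a monomial $\Theta$ satisfies
\begin{equation}\label{P3}
\|\Theta\|\leqslant C(\|u\|_{C^3})(1+\|u\|_{H^n})\qquad\text{if}\quad\sum_l(\beta_l-3)_+\leqslant n-3 .
\end{equation}

\subsection{The gauge transformation}
In this subsection and the next, (S) is not assumed, and $u$ is any smooth map on $[0,T]\times M$ with
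\begin{equation}\label{K}
\|u(t)\|_{H^\sigma}\leqslant K,\qquad|u_t|\leqslant K(1+|\p^4u|).
\end{equation}
Constants may depend on $K$. For solutions, the second bound follows from the first after enlarging $K$.

\begin{lemma}\label{lem:lin}
Let $\ep\in[0,1]$, and let $V\in L^\infty H^4\cap W^{1,\infty}L^2$ be a section along $u$ with $\nabla_tV=(J-\ep)LV+G$. There is a Lipschitz function $\mathcal E(t)$ such that $\frac12\|V\|^2\leqslant\mathcal E\leqslant\frac32\|V\|^2$ and
\[
\mathcal E'\leqslant C\|V\|\bigl(\|V\|+\|G\|+\|W\|_{L^\infty}\|V\|_{H^1}\bigr),
\]
with $C$ independent of $\ep$.
\end{lemma}
\begin{proof}
Let $B^{ij}_-$ be the antilinear part of $B^{ij}$, and set
\[
S^{ij}=B^{ij}_-+\tfrac\nu2P\delta_{ij},\quad\mathcal S=\nabla_iS^{ij}\nabla_j,\quad A=\omega-\Delta,\quad\Phi=A^{-1}\mathcal SA^{-1}.
\]
Put $Z=A^{-1}V$ and $\mathcal E=\ip{V+\Phi V}V$. Since $|\ip{\Phi V}V|\leqslant C\|\nabla Z\|^2\leqslant C\omega^{-1}\|V\|^2$, a large $\omega=\omega(K)$ gives the stated equivalence. Bochner's formula gives $\|Z\|_{H^2}+\|\Phi V\|_{H^2}\leqslant C\|V\|$. We write $\equiv$ for equality up to $O(\|V\|^2)$, and estimate the terms of
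\[
\mathcal E'=2\ip{(J-\ep)LV+G}{V+\Phi V}+\ip{[\nabla_t,\Phi]V}V .
\]

First, $[\nabla_t,A^{-1}]=A^{-1}[\nabla_t,\Delta]A^{-1}$, so the last term is
\[
2\ip{[\nabla_t,\Delta]Z}{\Phi V}+\ip{[\nabla_t,\mathcal S]Z}Z .
\]
Here $[\nabla_t,\nabla_j]=R(u_t,u_j)$, and $\nabla_tS=\Theta*\nabla u_t+\Theta'*u_t$ with $\Theta,\Theta'$ bounded in $C^1$. One integration by parts removes the derivative from $u_t$. Both terms are then at most $C\bigl\||u_t|(|Z|+|\nabla Z|)\bigr\|\,\|V\|$, which is $O(\|V\|^2)$ by \eqref{K} and \eqref{P1}.

Second, $\ip{LV}{V+\Phi V}\geqslant\|\Delta V\|^2-C\|V\|_{H^2}\|V\|\geqslant-C\|V\|^2$. So the term containing $\ep$ is harmless.

It remains to treat $JL$. The operator $J\Delta^2$ is skew, and so is $J\nabla_iX^{ij}\nabla_j$ whenever $X^{ij}=X^{ji}$ is hermitian. By Lemma~\ref{lem:L}, the skew part of $JC^j$ is $J(\nu\nabla_jP+W^j)$. Its symmetric part contributes $O(\|V\|^2)$ after an integration by parts. With $\mathcal T=J\mathcal S$ we get
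\[
\ip{JLV}V\equiv\ip{\mathcal TV}V+\ip{J(\nu\nabla_jP+W^j)\nabla_jV}V .
\]
The adjoint of the second order operator $L-A^2$ is bounded from $H^2$ to $L^2$. Hence
\[
\ip{JLV}{\Phi V}\equiv\ip{JA^2V}{\Phi V}=-\ip{A\mathcal TZ}V .
\]
Adding, and using $\mathcal TA-A\mathcal T=[\Delta,\mathcal T]$, we find
\begin{equation}\label{main}
\ip{JLV}{V+\Phi V}\equiv\ip{[\Delta,\mathcal T]Z}V+\ip{J(\nu\nabla_jP+W^j)\nabla_jV}V .
\end{equation}
The tensor $S$ and the curvatures of $M$ and $u^{-1}TN$ are bounded in $C^2$, and $|\nabla^3S|\leqslant C(1+|\p^4u|)$. Therefore
\[
[\Delta,\mathcal T]Z=2J(\nabla_kS^{ij})\nabla_k\nabla_i\nabla_jZ+O\bigl(|\nabla^2Z|+(1+|\p^4u|)|\nabla Z|+|Z|\bigr).
\]
The remainder has norm $O(\|V\|)$ by \eqref{P1}. The part $\frac\nu2P\delta_{ij}$ of $S^{ij}$ produces
\[
\nu\ip{J(\nabla_kP)\nabla_k\Delta Z}V\equiv-\nu\ip{J(\nabla_kP)\nabla_kV}V,
\]
which cancels the term containing $\nu$ in \eqref{main}. For the other part, $X^{kij}=J\nabla_kB^{ij}_-$ is a symmetric endomorphism, symmetric in $i,j$, and bounded in $C^1$. Integrating by parts in $i$ and $l$ and commuting derivatives, we get
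\[
\ip{X^{kij}\nabla_k\nabla_i\nabla_jZ}V\equiv-\ip{X^{kij}\nabla_k(\nabla_l\nabla_jZ)}{\nabla_l\nabla_iZ}\equiv0 .
\]
The last step is an integration by parts in $k$ and uses both symmetries. Only $\ip{JW^j\nabla_jV}V$ is left in \eqref{main}, and the lemma follows.
\end{proof}

\subsection{The difference of two solutions}
\begin{lemma}\label{lem:diff}
There is $\rho_0>0$, depending only on $N$, with the following property. Let $v$ solve \eqref{pde}, with $\|v(t)\|_{H^\sigma}\leqslant K$ and $\operatorname{dist}(u,v)\leqslant\rho_0$ everywhere. Then $V=\exp_u^{-1}v$ satisfies $\|V\|_{H^\sigma}\leqslant C$ and
\[
\nabla_tV=JL_uV+G,\qquad\|G\|\leqslant C\bigl(\|V\|+\|u_t-JF(u)\|\bigr).
\]
\end{lemma}
\begin{proof}
The $H^\sigma$ bound is the usual composition estimate. Let $U=\exp_u(\theta V)$ for $0\leqslant\theta\leqslant1$, and let $\Pi_\theta$ be parallel transport along these geodesics. It commutes with $J$. The Jacobi field $U_t$ has initial value $u_t$, initial derivative $\nabla_tV$ and final value $v_t$. So for small $\rho_0$,
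\[
\nabla_tV=\Pi_1^{-1}v_t-u_t+O\bigl(|V|^2(|u_t|+|v_t|)\bigr).
\]
By the definition of $L$,
\[
\Pi_1^{-1}F(v)-F(u)=\int_0^1\Pi_\theta^{-1}L_U\Pi_\theta V\,d\theta .
\]
Integrating $[\nabla_\theta,\nabla_i]=R(U_\theta,U_i)$ gives $\Pi_\theta^{-1}\nabla_i\Pi_\theta=\nabla_i+\Xi_i$, where
\[
\Xi=f_1*V*\p u+f_2*V*\p V
\]
and $f_1,f_2$ are smooth functions of $(\theta,x,u,V)$. Thus each term of $\Pi_\theta^{-1}\Delta^2\Pi_\theta V-\Delta^2V$ has at most four derivatives in total. It contains two factors $\p^iV,\p^jV$ and a further factor carrying at least one derivative. The lower order terms of $L$ containing $\Xi$ have the same form. Moreover, by Lemma~\ref{lem:L}(iii), the coefficient of $\nabla^i$, $i\leqslant2$, changes by $O(\sum_{j\leqslant3-i}|\p^jV|)$ when transported from $U$ to $u$. Altogether,
\begin{align*}
|G|&\leqslant C\sum_{i+j\leqslant3}|\p^iV||\p^jV|+C|V|^2\bigl(|\p^4u|+|\p^4v|+|\p^4V|\bigr)\\
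&\quad+|u_t-JF(u)| .
\end{align*}
Apply \eqref{P2}, and apply \eqref{P1} together with $\bigl\||V|^2\bigr\|_{H^1}\leqslant C\|V\|\|V\|_{C^1}$.
\end{proof}

Assume (S) for the rest of this section. Let $u$ be a smooth solution and $v$ any solution, both bounded by $K$ in $H^\sigma$ on $[0,T]$, where $T\leqslant1$. Then
\begin{equation}\label{lip}
\|u(t)-v(t)\|\leqslant C(K)\|u(0)-v(0)\| .
\end{equation}
Indeed, by interpolation, $\operatorname{dist}(u,v)\leqslant\rho_0$ whenever $\|u-v\|$ is small in terms of $K$. If $\|u(0)-v(0)\|$ is small enough, \eqref{lip} follows from the two lemmas, Gronwall's inequality and continuity. Otherwise it holds because $N$ is bounded.

\subsection{Smooth solutions}
\begin{lemma}\label{lem:smooth}
Let $u_0$ be smooth, and let $n>\sigma$ be a multiple of $4$. There is a unique smooth solution on $[0,T]$, $T=T(\|u_0\|_{H^n})>0$, and there $\|u\|_{H^\sigma}\leqslant\|u_0\|_{H^\sigma}+1$. It can be continued while its $H^\sigma$ norm stays bounded. If this norm is at most $K$ on $[0,t]\subset[0,1]$, then
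\begin{equation}\label{tame}
\|u(t)\|_{H^n}\leqslant C(K,n)(1+\|u_0\|_{H^n}).
\end{equation}
\end{lemma}
\begin{proof}
Let $J_\ep=J-\ep$ with $0<\ep\leqslant1$, and consider $u_t=J_\ep F(u)$. The substitution $u=\exp_{u_0}Y$ turns this into a quasilinear system for a section $Y$ of a fixed bundle, with principal symbol $J_\ep|\xi|^4$ at $Y=0$. The system is strongly parabolic, so it has a smooth solution for a short time \cite{Ei}. The solution continues while all Sobolev norms stay bounded. We prove \eqref{tame} uniformly in $\ep\in[0,1]$.

Put $U_j=\nabla_t^{j-1}u_t$. Then
\[
\nabla_tU_j=J_\ep LU_j+G_j,\qquad G_1=0,\qquad G_{j+1}=\nabla_tG_j+J_\ep[\nabla_t,L]U_j .
\]
By the equation, $\nabla_t$ raises the weight and order of a monomial by at most $4$, and does not lower its degree. By Lemma~\ref{lem:L}(iii) and $[\nabla_t,\nabla_i]=R(u_t,u_i)$, we have $[\nabla_t,L]=\sum_{i\leqslant3}\Theta_i*\nabla^i$, where $\Theta_i$ has degree at least $2$ and weight at most $8-i$. Induction on $j$ gives two facts, in which $n=4j$.
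\begin{itemize}
\item $G_j$ is a sum of monomials of degree at least $3$, weight at most $n+4$ and order at most $n$.
\item $U_j-J_\ep^j\Delta^{2j-1}\tau$ and $\Delta^{2j-1}\tau-\Delta_g^{2j}u$ are sums of monomials of weight at most $n$ and order at most $n-1$.
\end{itemize}
The monomials in $G_j$ satisfy the condition in \eqref{P3}. This is clear if at most one $\beta_l$ exceeds $3$. Otherwise the sum in \eqref{P3} is at most $(n+4)-6-1$, because there is a third factor. The monomials in the second fact satisfy the condition with $n-1$ in place of $n$. Ellipticity of $\Delta_g^{2j}$ and interpolation now show that $1+\|U_j\|$ and $1+\|u\|_{H^n}$ are comparable, and that $\|G_j\|\leqslant C(1+\|U_j\|)$. Lemma~\ref{lem:lin} with $W=0$ gives \eqref{tame}.

Take $K=\|u_0\|_{H^\sigma}+2$. While $\|u\|_{H^\sigma}\leqslant K$, we have $\|u_t\|\leqslant C$, and so
\[
\|u(t)-u_0\|_{H^\sigma}\leqslant Ct^{1-\sigma/n}(1+\|u_0\|_{H^n})^{\sigma/n}.
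\]
This is at most $1$ for $t\leqslant T(\|u_0\|_{H^n})$. Hence the regularized solutions exist on $[0,T]$. By \eqref{tame} they are bounded in every Sobolev space, uniformly in $\ep$. A subsequence converges to a smooth solution of \eqref{pde}. Uniqueness follows from \eqref{lip}, and continuation from \eqref{tame}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:E}}
Fix $\sigma\in(s_m,r)$ and a multiple $n>s$ of $4$. Let $\pi$ be the nearest point projection onto $N$, and let $S_k$ be the spectral projection of $-\Delta_g$ onto $[0,4^k]$. For $k\geqslant k_0(\rho)$ the maps $u_0^k=\pi(S_ku_0)$ are defined and bounded in $H^\sigma$ by some $K_0(\rho)$. Put
\[
d_k=2^{ks}\|u_0-S_ku_0\|+2^{-k(n-s)}(1+\|S_ku_0\|_{H^n}).
\]
The sequence $(d_k)\in\ell^2$ has norm at most $C(1+\|u_0\|_{H^s})$ and depends continuously on $u_0\in H^s$. By Moser's composition estimate,
\[
\|u_0^k-u_0\|\leqslant C2^{-ks}d_k,\qquad1+\|u_0^k\|_{H^n}\leqslant C2^{k(n-s)}d_k .
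\]
Let $u^k$ be the smooth solution with data $u_0^k$, and let $f_k=u^{k+1}-u^k$. While $t\leqslant1$ and both solutions are bounded by $K=K_0+3$ in $H^\sigma$, \eqref{lip} and \eqref{tame} give
\begin{equation}\label{env}
2^{ks}\|f_k\|+2^{-k(n-s)}\|f_k\|_{H^n}\leqslant C(d_k+d_{k+1}).
\end{equation}

First use this with $s=r$. Interpolation gives $\|f_k\|_{H^\sigma}\leqslant C(\rho)2^{-k(r-\sigma)}$. Choose $k_1(\rho)$ so that the sum of these bounds over $k\geqslant k_1$ is at most $1$. By Lemma~\ref{lem:smooth}, choose $T(\rho)\leqslant1$ so that $\|u^{k_1}\|_{H^\sigma}\leqslant K_0+1$ on $[0,T]$. By induction on $k$ and continuity in $t$, every $u^k$ with $k\geqslant k_1$ exists on $[0,T]$ and satisfies $\|u^k\|_{H^\sigma}\leqslant K_0+2$.

Now \eqref{env} holds on $[0,T]$ for the given $s$. The $j$th dyadic block of $f_k$ has $H^s$ norm at most $C2^{-|j-k|\min\{s,n-s\}}(d_k+d_{k+1})$. By Young's inequality, $u^k$ converges in $C([0,T];H^s)$ to a solution $u$, and
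\begin{equation}\label{tail}
\sup_t\|u-u^k\|_{H^s}^2\leqslant C\sum_{l\geqslant k}d_l^2 .
\end{equation}
If $v\in L^\infty H^r$ is a solution with the same data, \eqref{lip} gives $u^k\to v$ in $L^2$, so $v=u$.

Finally, the right side of \eqref{tail} tends to zero uniformly along any sequence of data converging in $H^s$. For fixed $k$, the map $u_0\mapsto u^k$ is continuous into $C([0,T];H^s)$ by \eqref{lip}, \eqref{tame} and interpolation. This proves continuous dependence.\qed

\section{Nonexistence}\label{sec:N}
Multiplying $g$ by a constant changes only $\lambda$ and the time scale. So we may assume that the flat tube is $\TT\times\mathbb B$, with coordinates $x=x_1\in\TT$ and $y\in\mathbb B\subset\RR^{m-1}$. If $m=1$, everything involving $y$ is to be omitted.

Let $w\in C^3(M;N)$. For each $y$, the operator $-J\nabla_x$ is self-adjoint on periodic sections along the loop $w(\cdot,y)$. A number $\alpha$ is a simple eigenvalue of it exactly when $\exp(-2\pi i\alpha)$ is a simple eigenvalue of the holonomy of the loop. Multiplicities are counted over $\mathbb C$. The eigensection $e$ satisfies $\nabla_xe=\alpha Je$, and we normalize it by $|e|=1$.

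We call $w$ \emph{unstable} if there are $y_0$ and a simple eigenvalue $\alpha(y)$, defined near $y_0$, such that
\begin{equation}\label{unst}
\p_y\alpha(y_0)=0,\qquad\p_y^2\alpha(y_0)>0,\qquad\Gamma:=\frac1{2\pi}\int_\TT h(W^1e,e)\big|_{y=y_0}dx<0 .
\end{equation}
The holonomy is a $C^2$ function of $y$ that depends continuously on $w\in C^3$, and nondegenerate minima persist under $C^2$ perturbations. Hence the set $\mathcal U$ of unstable maps in $H^s(M;N)$ is open.

\subsection{Construction of an unstable map}
\begin{lemma}\label{lem:geo}
If \textup{(S)} fails, there is a smooth unstable map.
\end{lemma}
\begin{proof}
There are two cases:
\begin{enumerate}
\item[(I)] $\mu\ne0$ and $R\not\equiv0$, in which case $m\geqslant2$;
\item[(II)] $\mu=0$, $\nabla R\not\equiv0$ and $(\kappa_2,\kappa_4)\ne(0,0)$.
\end{enumerate}

\emph{Step 1: a curvature endomorphism.} In case (I), choose $p\in N$ and $X\in T_pN$ with $\xi:=R(X,JX)\ne0$. This is possible because the holomorphic sectional curvature determines $R$. In case (II), choose them with $\xi:=(\nabla_XR)(X,JX)\ne0$.

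To see that the latter is possible, put $\zeta(X,Y,Z)=(\nabla_XR)(Y,JZ)$. It is symmetric and $J$-invariant in $(Y,Z)$. The second Bianchi identity gives
\[
\zeta(X,Y,Y)=\zeta(Y,Y,X)+\zeta(JY,JY,X).
\]
If $\zeta(X,X,X)=0$ for all $X$, polarization gives $\zeta(X,Y,Y)+2\zeta(Y,Y,X)=0$. Adding the same identity for $JY$ yields $4\zeta(X,Y,Y)=0$, so $\nabla R=0$.

Define $q(X',Y')=\kappa_4\zeta(X',Y',Y')+\kappa_2\zeta(Y',Y',X')$. By \eqref{W},
\begin{equation}\label{W1}
W^1=\mu H(\tau,w_x)-\tfrac12J\sum_iq(w_x,w_i).
\end{equation}
In case (II),
\begin{equation}\label{q}
q(X,X)=(\kappa_2+\kappa_4)\xi,\qquad q(X,JX)=\kappa_4\xi .
\end{equation}
At least one of these is nonzero. If $m=1$, then $\kappa_4=0$ and the first is nonzero.

\emph{Step 2: a loop.} We use the following facts \cite[Chapters III, IV]{KN}. The restricted holonomy group at $p$ is compact and connected, and its Lie algebra contains the values of $R$ and $\nabla R$. There is an orthogonal splitting $T_pN=V_0\oplus\dots\oplus V_l$ for which the group is a product $G_1\times\dots\times G_l$, where $G_i$ acts irreducibly on $V_i$ and trivially on the other summands. Since the group commutes with $J$, the $V_i$ are complex subspaces.

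Choose $i$ such that $\xi$ has a nonzero component $\xi_i$ on $V_i$, and a maximal torus of $G_i$ tangent to $\xi_i$. The weights of $V_i$ lie in the convex hull of the Weyl orbit of the highest weight, and the weights in that orbit have multiplicity one \cite[Chapter VI]{BD}. So some weight of multiplicity one does not vanish on $\xi_i$. Let $e_p$ be a unit vector of this weight. Then $h(\xi e_p,Je_p)\ne0$. For a generic element of the torus, $e_p$ belongs to a simple eigenvalue on all of $T_pN$.

Realize this element as the holonomy of a smooth null-homotopic loop $\gamma$ that rests at $p$ on a parameter interval. In that interval insert an excursion $\exp_p(\chi(x)X)$, with $\chi$ compactly supported, which passes through $p$ with velocity $X$ and also with velocity $-X$. The holonomy does not change. Let $e$ be the resulting eigensection. For vector fields $Y$ along $\gamma$, put
\[
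\ell(Y)=\frac1{2\pi}\int_\TT h(R(Y,\gamma')e,Je)\,dx .
\]
Along the geodesic in direction $X$, the function $h(R(X,JX)e_p,Je_p)$, formed with parallel fields, has nonzero value or nonzero derivative at $p$. Hence $\ell\ne0$.

The functional $\ell$ is the differential of $\alpha$ with respect to the loop. Indeed, differentiating $\alpha=h(\nabla_xe,Je)$ in a parameter $\theta$ gives
\[
\p_\theta\alpha=h(R(Y,\gamma')e,Je)+h(\nabla_x\nabla_\theta e,Je),
\]
and the last term has integral $\alpha\int h(\nabla_\theta e,e)\,dx=0$.

\emph{Step 3: the map.} If $m=1$, then $\Gamma=\frac1{4\pi}\int h(q(\gamma',\gamma')e,Je)\,dx$. By \eqref{q} and the choice of the excursion, the integrand is negative on some interval. It is cubic in $\gamma'$, so a reparametrization that traverses this interval fast enough makes $\Gamma<0$.

If $m\geqslant2$, take fields $Y,Z$ along $\gamma$ and set, near $y=0$,
\[
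w(x,y)=\exp_{\gamma(x)}\bigl(y_1Y(x)+\tfrac12|y|^2Z(x)\bigr).
\]
Since $\gamma$ is null-homotopic, $w$ extends smoothly to $M$. At $y=0$ we have
\[
d\alpha=\ell(Y)\,dy_1,\qquad\p_y^2\alpha=\ell(Z)|dy|^2+c(Y)\,dy_1^2,
\]
where $c(Y)$ does not depend on $Z$ and $c(0)=0$. Also $\tau=\nabla_x\gamma'+(m-1)Z$ there. So \eqref{W1} gives
\[
\Gamma=\Gamma_0+\frac{(m-1)\mu}2\,\ell(JZ)+\frac1{4\pi}\int_\TT h(q(\gamma',Y)e,Je)\,dx,
\]
where $\Gamma_0$ depends only on $\gamma$.

In case (I), take $Y=0$. The nonzero complex linear functional $\ell(Z)-i\ell(JZ)$ is surjective, so we can arrange $\ell(Z)>0$ and $\Gamma<0$.

In case (II), \eqref{q} provides a field $Y_0$ with $h(q(\gamma',Y_0)e,Je)<0$ on an interval. Choose $\chi_1\not\equiv0$ supported there with $\ell(\chi_1Y_0)=0$; this is one linear condition. Since $q$ is quadratic in its second argument, a large multiple $Y$ of $\chi_1Y_0$ gives $\Gamma<0$. Then choose $Z$ with $\ell(Z)>|c(Y)|$.
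\end{proof}

\subsection{Quasimodes}
\begin{lemma}\label{lem:quasi}
Let $w$ be smooth on $[0,t_0]\times M$, with $w(0)$ unstable, and let $L^*$ be the adjoint of $L_w$. For each $\theta_0>0$ and all large integers $n$ there is a smooth section $\Psi$ along $w$ such that, uniformly for $0\leqslant t\leqslant\theta_0/n$,
\begin{gather}
\|\nabla_t\Psi-JL^*\Psi+n\Gamma\Psi\|=O(n^{3/4}),\qquad\|\Psi\|=1+o(1),\label{Q1}\\
n^{-s}\|J\Psi\|_{H^s}+n^s\|J\Psi\|_{H^{-s}}\leqslant C_0 .\label{Q2}
\end{gather}
The constant $C_0$ does not depend on $n$ or $\theta_0$.
\end{lemma}
\begin{proof}
By simplicity, $\alpha$ and $e$ extend smoothly to $(t,y)$ near $(0,y_0)$. Complex vector bundles over a circle are trivial, so we can complete $e$ to a smooth unitary frame there. In this frame $J=i$ and $\nabla_x=\p_x+i\mathbf A$. The matrix $\mathbf A(t,x,y)$ is hermitian and block diagonal, with first block the scalar $\alpha(t,y)$. Write $L^*\psi=L_+\psi+L_-\bar\psi$ with $L_\pm$ complex linear. Then $L_-$ has order at most two. Put $H_\pm=e^{\mp inx}L_+e^{\pm inx}$.

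\emph{Step 1: formal solution.} Set $\delta=n^{-1/4}$, $y=y_0+\delta z$ and $t=\delta^4\theta$. Conjugation turns $-\Delta$ into $(n-i\nabla_x)^2-\sum_j\nabla_{y_j}^2$. Taylor expansion of the coefficients therefore gives
\[
H_+\sim n^4+4n^3\sum_{l\geqslant0}\delta^lh_l .
\]
The $h_l$ are differential operators in $(x,z)$ whose coefficients are polynomial in $(\theta,z)$ and smooth in $x$. With $\mathbf A$ and its derivatives evaluated at $(0,x,y_0)$,
\[
h_0=-i\p_x+\mathbf A,\qquad h_1=(z\cdot\p_y)\mathbf A,\qquad h_2=\tfrac12(z\cdot\p_y)^2\mathbf A-\tfrac12\Delta_z .
\]

Let $\varpi$ be the projection that takes the $x$-mean of the first component. It commutes with $h_0,h_1,h_2$. Put $E_0=\alpha(0,y_0)$. The operator $h_0-E_0$ vanishes on the range of $\varpi$ and is invertible on its kernel. By \eqref{unst}, $\varpi h_1=0$, and on the range of $\varpi$ the operator $h_2$ is the harmonic oscillator
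\[
\tfrac12\bigl(-\Delta_z+z\cdot(\p_y^2\alpha)z\bigr).
\]
Let $\phi_0$ be its Gaussian ground state, normalized in $L^2(\TT\times\RR^{m-1})$. Let $E_2$ be its eigenvalue, and put $E_1=0$.

We solve
\begin{equation}\label{rec}
\sum_{j=0}^l(h_j-E_j)\phi_{l-j}=0\qquad(l=0,1,2,\dots).
\end{equation}
Each $E_j$ will be a polynomial in $\theta$. Each $\phi_j$ will be the Gaussian times a polynomial in $(\theta,z)$ with coefficients smooth in $x$. The equation for $l=0$ and the $\varpi$ parts for $l=1,2$ already hold. Suppose $\phi_0,\dots,\phi_{k-1}$ and $E_0,\dots,E_{k+1}$ are known. The $(1-\varpi)$ part of \eqref{rec} for $l=k$ determines $(1-\varpi)\phi_k$. The $\varpi$ part for $l=k+2$ reads
\[
(h_2-E_2)\varpi\phi_k=E_{k+2}\phi_0+\text{known terms}.
\]
Choose $E_{k+2}$ so that the right side is orthogonal to $\phi_0$, and solve by a finite Hermite expansion.

\emph{Step 2: the linear part.} With a fixed cutoff $\chi(y)$ equal to $1$ near $y_0$, define
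\[
\phi=\chi\,\delta^{-(m-1)/2}\sum_{l\leqslant8}\delta^l\phi_l,\qquad E(t)=n^4+4n^3\sum_{l\leqslant8}\delta^lE_l .
\]
Taylor's theorem and the Gaussian decay give
\[
\|(H_+-E)\phi\|=O(n^3\delta^9)=O(n^{3/4}),\qquad\|\phi\|=1+O(\delta).
\]
Since $\phi_0$ does not depend on $\theta$, also $\|\nabla_t\phi\|=O(n\delta)=O(n^{3/4})$.

The fourth and second order parts of $L_+$ are self-adjoint. The first order part contributes $-in(C^1_+)^*\phi+O(\delta^{-1})$ to $H_+\phi$, where $C_+^1$ is the linear part of $C^1$. Take the imaginary part of the hermitian product of $(H_+-E)\phi$ with $\phi$. By Lemma~\ref{lem:L}(ii),
\[
\operatorname{Im}E=-\frac n{2\pi}\int_\TT h\bigl((\nu\nabla_xP+W^1)e,e\bigr)dx+O(n^{3/4})=-n\Gamma+O(n^{3/4}).
\]
Here we used $h((\nabla_xP)e,e)=\p_xh(Pe,e)$. With $\vartheta=nx+\int_0^t\operatorname{Re}E$, it follows that
\[
\|(\nabla_t-iL_++n\Gamma)(e^{i\vartheta}\phi)\|=O(n^{3/4}).
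\]

\emph{Step 3: the antilinear part.} Say that a function supported in $\{y\in\operatorname{supp}\chi\}$ has size $n^k$ if all its derivatives with respect to $n^{-1}\p_t$, $\p_x$ and $\delta\p_y$ are $O(n^k)$ in $L^2$. Then $\phi$ has size $1$, and $L_-(e^{-i\vartheta}\bar\phi)=e^{-i\vartheta}f$ with $f$ of size $n^2$. Moreover, $\operatorname{Re}E+H_-=2n^4(1+\mathcal M)$, where $\mathcal M$ lowers sizes by a factor $n$. Put
\[
\phi'=-\frac{(1-\mathcal M)f}{2n^4},\qquad\Psi=e^{i\vartheta}\phi+e^{-i\vartheta}\phi' .
\]
Then $\phi'$ has size $n^{-2}$, and $(\operatorname{Re}E+H_-)\phi'+f=\mathcal M^2f$ has size $1$. The remaining terms containing $\phi'$ are $O(1)$. This proves \eqref{Q1}.

For integers $k\geqslant0$, differentiation gives $\|J\Psi\|_{H^k}\leqslant Cn^k$, and integration by parts in $x$ gives $\|J\Psi\|_{H^{-k}}\leqslant Cn^{-k}$. The leading term $\phi_0$ does not depend on $\theta$, so these constants are independent of $\theta_0$ once $n$ is large. Interpolation yields \eqref{Q2}.
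\end{proof}

\subsection{Proof of Theorem~\ref{thm:N}}
For an integer $K\geqslant1$, let $\mathcal D_K$ be the set of data that have a solution on $[0,1/K]$ bounded by $K$ in $H^s$. Such solutions are uniformly Lipschitz in $t$ with values in $L^2$. They are therefore precompact in $C([0,1/K];H^\sigma)$ for $s_m<\sigma<s$, which shows that $\mathcal D_K$ is closed in $H^s$.

By Lemma~\ref{lem:geo}, the open set $\mathcal U$ is nonempty. Smooth maps are dense in it. By Baire's theorem, it suffices to show that every smooth $w_0\in\mathcal U$ is a limit of data outside $\mathcal D_K$.

Fix an integer $j_0\geqslant s$. Solving \eqref{pde} as a formal power series in $t$, we find smooth fields $Y_j$ such that $w=\exp_{w_0}(\sum_{j=1}^{j_0}t^jY_j)$ satisfies
\[
\|w_t-JF(w)\|\leqslant Ct^{j_0}.
\]
Let $\eta>0$ be small and $\theta_0>0$. Take $\Psi$ from Lemma~\ref{lem:quasi}, and put
\[
v_0=\exp_{w_0}\bigl(\eta n^{-s}J\Psi(0)\bigr).
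\]
By \eqref{Q2}, $\|v_0-w_0\|_{H^s}\leqslant C\eta$, with $C$ independent of $n$ and $\theta_0$.

Suppose that $v_0\in\mathcal D_K$ for infinitely many $n$, and let $v$ be a corresponding solution. Since $\|v-w\|\leqslant C(t+n^{-s})$, interpolation shows that $v$ and $w$ are uniformly close on $[0,\theta_0/n]$ for large $n$. Apply Lemma~\ref{lem:diff} with $u=w$ and $\sigma=s$. The section $V=\exp_w^{-1}v$ satisfies
\[
\nabla_tV=JLV+G,\qquad\|G\|\leqslant C(\|V\|+t^{j_0}),\qquad\|V\|_{H^s}\leqslant C_1,
\]
with $C_1$ independent of $n$ and $\theta_0$.

We first bound $V$. Let $\mathcal E$ be as in Lemma~\ref{lem:lin}, and put $f=(\mathcal E+n^{-2s})^{1/2}$. We have $\|V\|_{H^1}\leqslant C\|V\|^{1-1/s}$, and $t^{j_0}\leqslant n^{1-s}$ for large $n$. Hence $f'\leqslant Cf^{1-1/s}$, and so $f^{1/s}\leqslant C(n^{-1}+t)$. Therefore
\[
\|V\|+\|G\|=O(n^{-s})\qquad\text{on }[0,\theta_0/n].
\]

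Now put $I(t)=n^s\ip V{J\Psi}$. By \eqref{Q1},
\[
I'=n^s\ip V{J(\nabla_t\Psi-JL^*\Psi)}+n^s\ip G{J\Psi}=-n\Gamma I+O(n^{3/4}),
\]
and $I(0)=\eta+o(1)$. Integrating,
\[
I(\theta_0/n)=\eta e^{|\Gamma|\theta_0}+o(1)\qquad(n\to\infty).
\]
But \eqref{Q2} gives $|I|\leqslant C_0C_1$. This is a contradiction if $\theta_0$ was chosen with $\eta e^{|\Gamma|\theta_0}>C_0C_1$. Thus $v_0\notin\mathcal D_K$ for all large $n$. Since $\eta$ is arbitrarily small, the proof is complete.\qed

\end{document}
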